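\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Ult}{\mathrm{Ult}}

\begin{document}

\title{On Forcing Strong Condensation at $\omega_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong condensation for $H(\omega_2)$, and with it a collapsing function for $\omega_2$, can be obtained by set forcing. It has been open whether strong condensation can also be forced at $\omega_3$, where it rules out all precipitous ideals on $\omega_1$. We show that in general it cannot. Relative to a Vop\v{e}nka cardinal, there is a model of ZFC none of whose set-generic extensions satisfies strong condensation for $H(\omega_3)$ or has a collapsing function for $(2^{\omega_1})^+$. Every set-generic extension of this model in which CH or $2^{\omega_1}=\omega_2$ holds has a precipitous ideal on $\omega_1$.
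\end{abstract}

\maketitle

\section{Introduction}

\noindent Here are two ways in which the universe can resemble $L$ below a regular cardinal $\nu>\omega_1$.

\begin{enumerate}
\item There is a surjection $E:\nu\rightarrow H(\nu)$ such that, whenever $\pi$ is the transitive collapse of some $X\prec (H(\nu),\in,E)$, we have $\pi(E(\alpha))=E(\pi(\alpha))$ for all $\alpha\in X\cap\nu$.

\item There is a function $F:\omega_1\rightarrow\omega_1$ such that $\otp(\sigma)<F(\sigma\cap\omega_1)$ for a club of $\sigma\in[\nu]^{\omega}$.
\end{enumerate}

\noindent Statement (1) is Woodin's \emph{strong condensation} for $H(\nu)$ \cite{Wo}. A function as in (2) is a \emph{collapsing function} for $\nu$, in the terminology of Schimmerling and Veli\v{c}kovi\'c \cite{SV}. The first statement implies the second. Much of their interest comes from Jech's question whether large cardinals imply that there is a precipitous ideal on $\omega_1$.

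\begin{thm}[Schimmerling--Veli\v{c}kovi\'c \cite{SV}]
If there is a collapsing function for $(2^{\omega_1})^+$, then no ideal on $\omega_1$ is precipitous.
\end{thm}

\noindent The hypothesis follows from strong condensation for $H(\omega_3)$. It holds in fine structural models, and this is how it is shown in \cite{SV} that a Woodin limit of Woodin cardinals does not yield a precipitous ideal on $\omega_1$. To reach larger cardinals one would like to obtain the hypothesis by a small forcing. One cardinal lower this can be done. A collapsing function for $\omega_2$ is forced in \cite{SV}, and strong condensation for $H(\omega_2)$ is forced by Wu \cite{Wu}; see also Friedman and Holy \cite{FH}. Wu deduces that a supercompact cardinal is consistent with there being no precipitous ideal on $\omega_1$ which is definable over $H(\omega_2)$. These papers leave the next case open. Is there always a set forcing which gives strong condensation for $H(\omega_3)$, or at least a collapsing function for the cardinal $(2^{\omega_1})^+$ of the extension?

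We answer both questions in the negative, by making the following principle indestructible.

\begin{defn}
$(*)$ is the assertion that $\Col(\omega,2^{\omega_1})$ adds a nonprincipal ultrafilter on $P(\omega_1)^V$ which is countably complete for sequences in $V$ and gives a wellfounded ultrapower of $V$.
\end{defn}

\noindent This is the semi-precipitousness of \cite{FG} with a bound on the size of the forcing. Without the bound it would follow from a Woodin cardinal.

\begin{thm}\label{main}
Suppose there is a Vop\v{e}nka cardinal. Then there is a forcing extension, still having a Vop\v{e}nka cardinal, over which every poset of size less than the least inaccessible forces the following.
\begin{enumerate}
\item[(a)] $(*)$ holds, and there is no collapsing function for $(2^{\omega_1})^+$.
\item[(b)] Strong condensation for $H(\omega_3)$ fails.
\item[(c)] If CH holds or $2^{\omega_1}=\omega_2$, then there is a precipitous ideal on $\omega_1$.
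\end{enumerate}
In particular, it is consistent that {\rm (a)--(c)} hold in every set-generic extension.
\end{thm}

\noindent The model for the last sentence is obtained by cutting the universe at the least inaccessible. We can instead keep the large cardinals and allow posets of any size, at the cost of a mild restriction on the extension.

\begin{thm}\label{second}
Suppose there is a Vop\v{e}nka cardinal. Then in a forcing extension there is a transitive model $N_1$ of ZFC and Vop\v{e}nka's Principle such that {\rm (a)--(c)} hold in every set-generic extension $W$ of $N_1$ with either of the following properties.
\begin{enumerate}
\item[(i)] In $W$, every set of $\omega_1$ ordinals is covered by a set of size $\omega_1$ which belongs to $N_1$.
\item[(ii)] The cardinal $(2^{\omega_1})^+$ of $W$ is, in $N_1$, the successor of a regular cardinal.
\end{enumerate}
\end{thm}

\noindent The plan of the proof has a parallel in Zoble \cite{Z}. In Theorem 3.2 of that paper, the Universal Baire property for $\Sigma^1_2$ sets is used to show that an elementary embedding which can be seen from outside already exists after a small collapse. A tree argument then turns such embeddings into countable sets of ordinals with prescribed order type. His embeddings act on levels of $L$, so their existence is a $\Sigma^1_2$ statement. Ours act on all of $V$, and we need a tree representation for the wellfoundedness of an ultrapower of $V$. We get it from a strong cardinal which has been collapsed in advance. Here we adapt Woodin's construction of absolutely complemented trees (see \cite{St}, \cite{Wi}), which rests on the Martin--Solovay tree. The point is that wellfoundedness can be secured by meeting $2^{\omega_1}$ dense sets, however large the forcing that was done after the collapse. The passage from $(*)$ to an ideal follows the method of Gitik and Magidor \cite{GM} and of Ferber and Gitik \cite{FG}. The latter obtain precipitous ideals in a particular extension, by collapsing a forcing which adds a generic embedding.

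We do not settle Jech's question itself, and we do not know whether the cardinal arithmetic in (c) can be dropped altogether. Ideals are always proper, countably complete and contain the singletons. In Sections 2 and 3, $\lambda$ denotes $2^{\omega_1}$, and $\omega_1$, $\lambda$ and $\lambda^+$ are computed in $V$. We identify $\Col(\omega,\lambda)$ with $\lambda^{<\omega}$. A $V$-ultrafilter is an ultrafilter on the algebra $P(\omega_1)^V$.

\section{Preliminaries}

\noindent The first two lemmas reduce (a) and (b) to $(*)$. The first is well known.

\begin{lem}\label{sc}
Strong condensation for $H(\omega_3)$ implies that $2^{\omega_1}=\omega_2$ and that there is a collapsing function for $\omega_3$.
\end{lem}

\begin{proof}
Let $E$ be a witness. The transitive collapse of any $X\prec(H(\omega_3),\in,E)$ is $E[\beta]$, where $\beta=\otp(X\cap\omega_3)$. Using hulls of size $\omega_1$ we get $P(\omega_1)\subseteq E[\omega_2]$, and using countable hulls we get $H(\omega_1)\subseteq E[\omega_1]$. For infinite $\delta<\omega_1$ let $F(\delta)=\alpha+1$, where $\alpha<\omega_1$ is least such that $E(\alpha)$ maps $\omega$ onto $\delta$. If $X$ is countable, then $\delta=X\cap\omega_1$ is uncountable in the collapse of $X$. Hence $\otp(X\cap\omega_3)<F(\delta)$.
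\end{proof}

\noindent The next argument is the one behind Theorem 1.1. Compare the end of the proof of Theorem 3.2 of \cite{Z}.

\begin{lem}\label{cf}
If $(*)$ holds, then there is no collapsing function for $\lambda^+$.
\end{lem}

\begin{proof}
Suppose $F$ is one. Fix $f:[\lambda^+]^{<\omega}\rightarrow\lambda^+$ such that $\otp(\sigma)<F(\sigma\cap\omega_1)$ whenever $\sigma\in[\lambda^+]^\omega$ is closed under $f$ and $\sigma\cap\omega_1$ is an ordinal. Let $h$ be generic for $\Col(\omega,\lambda)$ and let $j:V\rightarrow M$ be the ultrapower map given by $(*)$. Its critical point is $\omega_1$. There are only $\lambda$ functions from $\omega_1$ to $\omega_1$ in $V$, so $j(\omega_1)$ is countable in $V[h]$. Thus
$$\beta=j(F)(\omega_1)<j(\omega_1)<\lambda^+.$$
Choose $\gamma<\lambda^+$ above $\beta$ and $\omega_1$ and closed under $f$.

Both $\beta$ and $\omega_1$ are countable in $M$. So $M$ has a tree of height $\omega$ whose branches enumerate a set $\sigma$ closed under $j(f)$ with $\sigma\cap j(\omega_1)=\omega_1$, together with an order preserving map from $\beta$ into $\sigma$. The set $j[\gamma]$ provides a branch in $V[h]$. Since $M$ is wellfounded, there is a branch in $M$. But by elementarity every such $\sigma\in M$ has order type less than $\beta$.
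\end{proof}

\begin{lem}\label{bound}
Let $h$ be generic for $\Col(\omega,\lambda)$ and let $U\in V[h]$ be a $V$-ultrafilter. If $\Ult(V,U)$ is illfounded, then there is an infinite $U$-decreasing sequence of functions $u_n:\omega_1\rightarrow\lambda^+$, each of which lies in $V$.
\end{lem}

\begin{proof}
Take in $V[h]$ a decreasing sequence of ordinal valued functions from $V$. Its terms belong to a set in $V$ consisting of at most $\lambda$ such functions. The union of their ranges has order type less than $\lambda^+$. Compose each term with the transitive collapse of this union.
\end{proof}

\section{Precipitousness results}

\begin{defn}\label{close}
An inner model $N$ of ZFC is \emph{close to} $V$ if there are infinite cardinals $\mu<\kappa$ of $N$ such that the following hold.
\begin{enumerate}
\item $N$ has a proper class of Woodin cardinals, and every set belongs to a set-generic extension $N[G]\subseteq V$.
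\item $\kappa$ is strong in $N$ and $(2^{2^\kappa})^N<\lambda^+$.
\item Every subset of $\lambda^+$ of size $\omega_1$ is covered by a set in $N$ whose cardinality in $N$ is at most $\mu$.
\end{enumerate}
\end{defn}

\noindent No bound is placed on the size of the posets in (1). In particular, $P(\omega_1)$ need not be added to $N$ by a poset smaller than $\kappa$.

\begin{thm}\label{criterion}
Suppose some inner model is close to $V$. Then $(*)$ holds. If moreover there are $\lambda$ pairwise eventually different functions from $\omega_1$ to $\omega_1$, then there is a precipitous ideal on $\omega_1$.
\end{thm}

\noindent Fix $N$, $\mu$ and $\kappa$ as in the definition. Let $\langle f_\xi:\xi<\lambda\rangle$ list pairwise eventually different functions from $\omega_1$ to $\omega_1$ if there is such a list, and otherwise let every $f_\xi$ be zero. Let $\mathcal{E}$ be the set of all functions from $\omega_1$ to $\mu$. Since $\mu<\lambda^+$, we have $|\mathcal{E}|=\lambda$. Choose a set-generic extension $N[G]\subseteq V$ which has $\mathcal{E}$ and $\langle f_\xi:\xi<\lambda\rangle$ as elements. It has the same $\omega_1$ and the same $P(\omega_1)$ as $V$. Fix a function $\pi:\omega_1\rightarrow\omega_1$ which takes every value unboundedly often.

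Let $\delta>\lambda^+$ be Woodin in $N[G]$, and let $\mathbb{Q}$ be the countable stationary tower of $N[G]$ at $\delta$. All forcing with $\mathbb{Q}$ is over $N[G]$. By Woodin's theorem (see \cite{La}), a generic $K\subseteq\mathbb{Q}$ gives an elementary embedding $k$ of $N[G]$ into a transitive class, with critical point $\omega_1$, such that $k(\omega_1)=\delta$ is the first uncountable cardinal of $N[G][K]$. The ordinals $k(f_\xi)(\omega_1)$, for $\xi<\lambda$, are therefore bounded in $\delta$. Let $a<\delta$ be the least ordinal above $\omega_1$ and above all of them with $k(\pi)(a)=\omega_1$. Let $\dot U\in N[G]$ name the $V$-ultrafilter
$$\{A\subseteq\omega_1 : A\in V \text{ and } a\in k(A)\}.$$
It is forced to be nonprincipal and countably complete for sequences in $V$. Its ultrapower of $N[G]$ is wellfounded, as the map $[u]\mapsto k(u)(a)$ shows.

We now describe a witness to wellfoundedness which has size $\lambda$. Choose a limit cardinal $\theta>\delta$ such that the two-step poset adding $G*K$ belongs to $V_\theta^N$ and has size less than $\theta$ in $N$. Let $j:N\rightarrow M$ be an extender ultrapower of $N$ with critical point $\kappa$ such that $V_\theta^N\subseteq M$ and $j(\kappa)>\theta$.

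Let $Z$ be the set of functions from $\mu$ to $\kappa$ in $N$. Then $j(Z)$ contains every function from $\mu$ to $\lambda^+$ in $N$. Let $\mathcal{M}_n$ be the set of $\kappa$-complete ultrafilters on $Z^n$ in $N$, principal ones included. As $|Z|^N=\kappa$, clause (2) gives $|\mathcal{M}_n|\leq\lambda$ in $V$. Each $\vec g\in j(Z)^n$ determines a member
$$m(\vec g)=\{B\in P(Z^n)^N:\vec g\in j(B)\}$$
of $\mathcal{M}_n$. For $m\in\mathcal{M}_{n+1}$ let $m^-\in\mathcal{M}_n$ be its projection to the first $n$ coordinates, and let
$$i_m:\Ult(M,j(m^-))\rightarrow\Ult(M,j(m))$$
be the natural embedding between the transitive ultrapowers.

For a tuple $\vec g=(g_0,\dots,g_{n-1})$ of ordinal valued functions on $\mu$, put
$$t(\vec g)=\{\vec x\in\mu^n: g_0(x_0)>g_1(x_1)>\dots>g_{n-1}(x_{n-1})\}.$$
Since $(2^\mu)^N<\kappa$, for each $m\in\mathcal{M}_n$ this set has a constant value $t(m)$ for $m$-almost all $\vec g$. The embedding $j$ fixes $\mu$ and $t(m)$. It follows that
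\begin{equation}\label{pattern}
\begin{split}
&t(\vec g)=t(m)\text{ for $j(m)$-almost all }\vec g,\text{ and}\\
&t(\vec g)=t(m(\vec g))\text{ for every }\vec g\in j(Z)^n.
\end{split}
\end{equation}

A \emph{position} of length $n$ is a pair $p=(\vec e,m)\in\mathcal{E}^n\times\mathcal{M}_n$. There are $\lambda$ positions in $V$. Set
$$D_p=\{\alpha<\omega_1:(e_0(\alpha),\dots,e_{n-1}(\alpha))\in t(m)\}.$$
If $n>0$, let $p^-=(\vec e\upharpoonright(n-1),m^-)$, and note that $D_p\subseteq D_{p^-}$.

\begin{defn}
A \emph{certificate} for a $V$-ultrafilter $U$ is an ordinal valued function $b$ on $\{p:D_p\in U\}$ such that $b(p)<i_m(b(p^-))$ whenever $p=(\vec e,m)$ has positive length and $D_p\in U$.
\end{defn}

\begin{lem}\label{sound}
Let $h$ be generic over $V$ for $\Col(\omega,\lambda)$. If a $V$-ultrafilter $U\in V[h]$ has a certificate in $V[h]$, then $\Ult(V,U)$ is wellfounded.
\end{lem}

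\begin{proof}
Otherwise take $\langle u_n:n<\omega\rangle$ as in Lemma \ref{bound}. By clause (3) of Definition \ref{close} we can write $u_n=g_n\circ e_n$, where $e_n\in\mathcal{E}$ and $g_n:\mu\rightarrow\lambda^+$ lies in $N$. Let
$$m_n=m(g_0,\dots,g_{n-1}),\qquad p_n=((e_0,\dots,e_{n-1}),m_n).$$
Then $p_{n+1}^-=p_n$. By (\ref{pattern}), $D_{p_n}$ is the set on which $u_0>\dots>u_{n-1}$, so it belongs to $U$. A certificate $b$ thus satisfies $b(p_{n+1})<i_{m_{n+1}}(b(p_n))$ for all $n$.

Let $j_1:M\rightarrow M_1$ be the ultrapower of $M$ by the image under $j$ of the extender defining $j$. By elementarity $M_1$ is wellfounded, and
$$j(m_n)=\{B\in P(j(Z)^n)^M:(j(g_0),\dots,j(g_{n-1}))\in j_1(B)\}.$$
Hence we can define elementary maps $l_n:\Ult(M,j(m_n))\rightarrow M_1$ by
$$l_n([H])=j_1(H)(j(g_0),\dots,j(g_{n-1})).$$
They satisfy $l_{n+1}\circ i_{m_{n+1}}=l_n$. So the ordinals $l_n(b(p_n))$ are strictly decreasing, which is absurd.
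\end{proof}

\begin{lem}\label{complete}
$\mathbb{Q}$ forces over $N[G]$ that $\dot U$ has a certificate.
\end{lem}

\begin{proof}
Let $K$ be generic and let $U=\dot U_K$. Since $V_\theta^N\subseteq M$, both $\mathcal{E}$ and $U$ belong to $M[G][K]$. In that model form the tree $R$ of all pairs $(\vec e,\vec g)\in\mathcal{E}^n\times j(Z)^n$, for $n<\omega$, such that
$$g_0\circ e_0>_U g_1\circ e_1>_U\dots>_U g_{n-1}\circ e_{n-1}.$$
These compositions lie in $N[G]$, whose ultrapower by $U$ is wellfounded. So $R$ has no infinite branch, and it has a rank function $r\in M[G][K]$.

Let $p=(\vec e,m)$ be a position with $D_p\in U$. By (\ref{pattern}), $(\vec e,\vec g)\in R$ for $j(m)$-almost all $\vec g$. In $M$ the ultrafilter $j(m)$ is $j(\kappa)$-complete, and $G*K$ is generic for a poset of size less than $j(\kappa)$. By the L\'evy--Solovay argument, the function $\vec g\mapsto r(\vec e,\vec g)$ therefore agrees on a set in $j(m)$ with a function in $M$. Let $b(p)$ be the ordinal which that function represents in $\Ult(M,j(m))$.

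If $p$ has length $n+1$, then $r(\vec e,\vec g)<r(\vec e\upharpoonright n,\vec g\upharpoonright n)$ for almost all $\vec g$. By \L o\'s's theorem, $b(p)<i_m(b(p^-))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\dot b\in N[G]$ name a certificate for $\dot U$. Working in $V$, list as $\langle\mathcal{D}_\xi:\xi<\lambda\rangle$ the following dense subsets of $\mathbb{Q}$.
\begin{enumerate}
\item For each $A\subseteq\omega_1$, the conditions which decide whether $A\in\dot U$.
\item For each $c:\omega_1\rightarrow\omega$, the conditions which for some $n$ force $c^{-1}\{n\}\in\dot U$.
\item For each position $p$, the conditions which either force $D_p\notin\dot U$, or force $D_p\in\dot U$ and decide $\dot b(p)$.
\end{enumerate}
Choose conditions $q_s\in\mathbb{Q}$ for $s\in\lambda^{<\omega}$ such that
\begin{equation}\label{tree}
q_{s^\frown\xi}\leq q_s\quad\text{and}\quad q_{s^\frown\xi}\in\mathcal{D}_\xi.
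\end{equation}
Let $h:\omega\rightarrow\lambda$ be generic over $V$. As $h$ is onto, the decreasing sequence $\langle q_{h\upharpoonright n}:n<\omega\rangle$ meets every $\mathcal{D}_\xi$. Put
$$U_h=\{A\in P(\omega_1)^V: q_{h\upharpoonright n}\Vdash A\in\dot U\text{ for some }n\}.$$
By (1) and (2), this is a nonprincipal $V$-ultrafilter which is countably complete for sequences in $V$. By (3), the sequence decides a value $b(p)$ for $\dot b(p)$ whenever $D_p\in U_h$. The values at $p$ and $p^-$ are decided by a single condition, and the maps $i_m$ are defined in $N$. So $b$ is a certificate for $U_h$. By Lemma \ref{sound}, $\Ult(V,U_h)$ is wellfounded. This proves $(*)$.

Now assume that the $f_\xi$ are eventually different. We choose the conditions $q_s$ so that $h$ can be read off from $U_h$. Fix surjections $w_\alpha:\omega\rightarrow\alpha$ for $0<\alpha<\omega_1$, and let
$$B_{n,\zeta}=\{\alpha: 0<\alpha<\omega_1\text{ and }w_\alpha(n)=f_\zeta(\pi(\alpha))\}.$$
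The ordinals $k(f_\zeta)(\omega_1)$ are distinct and below $a$, and $k(\pi)(a)=\omega_1$. Hence $\mathbb{Q}$ forces that for every $\zeta$ there is an $n$ with $B_{n,\zeta}\in\dot U$, and that for every $n$ there is at most one such $\zeta$.

Suppose $q_s$ has been chosen. Since $\lambda$ has uncountable cofinality, there is an $n_s$ such that, for $\lambda$ many $\zeta$, some extension of $q_s$ forces $B_{n_s,\zeta}\in\dot U$. Enumerate these $\zeta$ without repetition as $\langle\zeta(s,\xi):\xi<\lambda\rangle$. Choose $q_{s^\frown\xi}$ as in (\ref{tree}) so that it forces $B_{n_s,\zeta(s,\xi)}\in\dot U$. Let
$$A_\emptyset=\omega_1,\qquad A_{s^\frown\xi}=A_s\cap B_{n_s,\zeta(s,\xi)}.$$
If $s\subseteq h$, then $A_s\in U_h$. If $s\not\subseteq h$, then the uniqueness of $\zeta$, applied at the first disagreement, gives $A_s\notin U_h$.

Consider the homomorphism $A\mapsto[\![A\in U_{\dot h}]\!]$ from $P(\omega_1)$ to the Boolean completion of $\Col(\omega,\lambda)$, and let $I$ be its kernel. Then $I$ is a proper countably complete ideal containing the singletons. The image of $A_s$ is $s$, so $P(\omega_1)/I$ embeds densely. Every generic ultrafilter for $I$ is therefore $U_h$ for some generic $h$, and has a wellfounded ultrapower. Thus $I$ is precipitous.
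\end{proof}

\begin{lem}\label{abc}
If some inner model is close to $V$, then {\rm (a)--(c)} of Theorem \ref{main} hold.
\end{lem}

\begin{proof}
Theorem \ref{criterion} and Lemmas \ref{sc} and \ref{cf} give (a) and (b). For (c) we need $\lambda$ eventually different functions. Under CH, enumerate the bounded subsets of $\omega_1$ in type $\omega_1$, and associate to each $B\subseteq\omega_1$ the function sending $\alpha$ to the index of $B\cap\alpha$. If $\lambda=\omega_2$, use the fact that for every regular $\rho$ diagonalization produces $\rho^+$ eventually different functions from $\rho$ to $\rho$.
\end{proof}

\section{Forcing does not yield strong condensation}

\noindent It remains to build a universe with an inner model which stays close to it after forcing. Let $\Omega$ be a Vop\v{e}nka cardinal and let $N=V_\Omega$. Then $N$ has a proper class of supercompact cardinals, and hence of strong cardinals and of Woodin cardinals. For $\alpha<\Omega$ let $\kappa(\alpha)$ be the least strong cardinal of $N$ above $\alpha$, and let
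$$s(\alpha)=(2^{2^{\kappa(\alpha)}})^N.$$
By recursion, call $\alpha<\Omega$ \emph{active} if it is an uncountable regular cardinal of $N$ and $s(\beta)<\alpha$ for every active $\beta<\alpha$. Let $\mathbb{P}_\Omega$ be the reverse Easton iteration which uses $\Col(\alpha,s(\alpha))$ at each active $\alpha$ and is trivial elsewhere.

The usual factor analysis applies. If $\alpha$ is active, then $|\mathbb{P}_\alpha|\leq2^\alpha$ and $|\mathbb{P}_{\alpha+1}|\leq s(\alpha)$. Moreover $\mathbb{P}_\alpha$ forces that $\alpha$ is regular and that the rest of the iteration is $<\alpha$-closed. Regularity is clear from the size of $\mathbb{P}_\alpha$, unless the active stages below $\alpha$ have a supremum $\eta>0$ which is not attained. In that case, factoring at those stages shows that $\alpha$ keeps cofinality at least $\eta$. This suffices, since either $\alpha=\eta$, or $\eta$ is singular and $\alpha=\eta^+$.

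Brooke-Taylor \cite{BT} proved that a Vop\v{e}nka cardinal $\Omega$ is preserved by any reverse Easton iteration of length $\Omega$ whose iterands have size less than $\Omega$ and, for each $\gamma<\Omega$, are eventually $\gamma$-directed closed. Let $H\subseteq\mathbb{P}_\Omega$ be generic. Then $\Omega$ is a Vop\v{e}nka cardinal in $V[H]$, and
$$N_1=V_\Omega^{V[H]}=\bigcup_{\alpha<\Omega}N[H_\alpha]$$
satisfies Vop\v{e}nka's Principle. As $\Omega$ is inaccessible, $N_1$ and its set-generic extensions satisfy ZFC with a predicate for $N$.

\begin{lem}\label{prep}
Let $\rho$ be an uncountable regular cardinal of $N_1$. Then $s(\rho)<(\rho^+)^{N_1}$. Every set of fewer than $\rho$ ordinals in $N_1$ is covered by a set in $N$ whose cardinality in $N$ is at most $(2^\rho)^N$.
\end{lem}

\begin{proof}
Since $\rho$ was not collapsed at an earlier stage, it is active. So $s(\rho)$ is collapsed to $\rho$. A set of fewer than $\rho$ ordinals belongs to $N[H_\rho]$, and $\mathbb{P}_\rho$ has size at most $2^\rho$ in $N$.
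\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $W=N_1[g]$ satisfy (i) or (ii). Compute $\omega_1$, $\lambda=2^{\omega_1}$ and $\lambda^+$ in $W$. We claim that there is an uncountable regular cardinal $\rho$ of $N_1$ such that $(\rho^+)^{N_1}\leq\lambda^+$, and such that every $x\subseteq\lambda^+$ of size $\omega_1$ in $W$ is covered by a set of size less than $\rho$ in $N_1$.

In case (i) take $\rho=\omega_2^W$. In case (ii) take $\rho$ with $(\rho^+)^{N_1}=\lambda^+$. Then $N_1$ has a family of $\lambda^+$ eventually different functions from $\rho$ to $\rho$, and their restrictions to any cofinal subset of $\rho$ are distinct. If $\rho$ had cofinality at most $\omega_1$ in $W$, we would get
$$\lambda^+\leq|\rho|^{\omega_1}\leq\lambda^{\omega_1}=\lambda$$
there. So $\rho$ has cofinality greater than $\omega_1$ in $W$. Now $x$ is contained in some $\beta<\lambda^+$, and $N_1$ has a surjection $v:\rho\rightarrow\beta$. It follows that $x\subseteq v[\gamma]$ for some $\gamma<\rho$. This proves the claim.

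Let $\mu=(2^\rho)^N$ and $\kappa=\kappa(\rho)$. The claim and Lemma \ref{prep} give clauses (2) and (3) of Definition \ref{close} in $W$. Clause (1) holds because every member of $W$ lies in $N[H_\alpha][g]$ for all large $\alpha<\Omega$. Thus $N$ is close to $W$, and Lemma \ref{abc} applies.
\end{proof}

\noindent For Theorem \ref{main} we arrange that case (ii) always occurs.

\begin{lem}\label{radin}
$N_1$ has a set-generic extension $N_3$ with an inaccessible cardinal $\Theta$ such that every uncountable regular cardinal of $N_3$ below $\Theta$ is, in $N_1$, the successor of an inaccessible.
\end{lem}

\begin{proof}
Let $\Theta^*$ be supercompact in $N_1$. Radin forcing (\cite{Ra}; see Section 5 of \cite{Gi}) gives an extension $N_2$ with the same cardinals in which $\Theta^*$ is still inaccessible. It adds a club $C\subseteq\Theta^*$ of inaccessibles of $N_1$ whose non-limit points remain inaccessible. Work in $N_2$. Let $\Theta\leq\Theta^*$ be the least regular limit point of $C$. It is inaccessible. Enumerate $C\cap\Theta$ increasingly as $\langle c_i:i<\Theta\rangle$, so that $c_i$ is singular for limit $i$.

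Let $N_3$ be an extension of $N_2$ by the product of $\Col(\omega,c_0)$ and the posets $\Col(c_i^+,c_{i+1})$ for $i<\Theta$, with supports bounded in $\Theta$. For each successor $i$, this is the product of a poset of size $c_i$ and a $<c_i^+$-closed poset. By Easton's lemma, all $c_i$-sequences of ordinals in $N_3$ are added by the small factor. Hence $\Theta$ remains inaccessible.

Let $\eta<\Theta$ be an uncountable regular cardinal of $N_3$, and let $i$ be largest with $c_i\leq\eta$. Since $c_{i+1}$ has been collapsed to $(c_i^+)^{N_2}$, either $\eta=c_i$ or $\eta=(c_i^+)^{N_2}$. The first is impossible, because $c_i$ is singular when $i$ is a limit and has been collapsed otherwise. So $\eta=(c_i^+)^{N_2}=(c_i^+)^{N_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Force over $V[H]$ with the poset of Lemma \ref{radin}, and call the result $V^*$. The poset has size less than $\Omega$, so $\Omega$ is still a Vop\v{e}nka cardinal and $V_\Omega^{V^*}=N_3$. By the lemma, $\Theta$ is the least inaccessible of $V^*$.

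Let $g$ be generic over $V^*$ for a poset of size less than $\Theta$, which we may take to lie in $V_\Theta^{V^*}$. Then $W=N_3[g]$ is a set-generic extension of $N_1$. Its cardinal $(2^{\omega_1})^+$ is below $\Theta$ and is regular in $N_3$, so $W$ has property (ii). By Theorem \ref{second}, (a)--(c) hold in $W$.

In view of Lemma \ref{bound}, these statements are absolute between $V^*[g]$ and its rank initial segments of inaccessible height. They therefore hold in $V^*[g]$ and in $V_\Theta^{V^*}[g]$. In particular, $V_\Theta^{V^*}$ is a model of ZFC in which every poset forces (a)--(c).
\end{proof}

\end{document}
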